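# $S=T$ by degenerating a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wu's theorem that the excursion operators of Xiao and Zhu, acting on the cohomology of a Hodge type Shimura variety with good reduction, are the Hecke operators. The main observation is that the commutativity constraint with a minuscule representation is a limit of graphs of group elements acting on a Schubert variety.

## 1. Introduction

**Known results.** Xiao and Zhu attach to a representation $V$ of ${}^LG$ an operator $S_V$ on the cohomology of the special fibre of a Hodge type Shimura variety. Following V. Lafforgue's theorem for function fields [Laf, Prop. 6.2], they conjectured that $S_V$ is the Hecke operator $T_V$ [XZ, Conj. 7.3.13], and proved this in dimension zero. Wu [Wu] proved the conjecture. Yang and Zhu [YZ] extended it to Iwahori level; see also [ALR, §6]. Its consequence, the Eichler–Shimura relation, has also been approached without $S_V$ [Lee, DHKZ].

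All proofs of $S=T$ known to me construct a second excursion operator on v-stacks of $p$-adic shtukas with several legs. This uses the six functors on v-stacks and the geometric Satake equivalence of Fargues–Scholze [FS]. The second operator must then be compared with the first, which involves the agreement of two commutativity constraints [Ban].

**What is new.** The theorem is Wu's, and the proof is new. It uses no diamonds, v-stacks, fusion product or second Satake equivalence, and it does not assume the zero-dimensional case. From perfectoid geometry it needs only the tilting of one affinoid and Dieudonné theory. It identifies the two cohomological correspondences themselves.

Let $Q$ be the support of the Satake sheaf of $V$. There are three steps.

1. $S_V$ is obtained by intersecting a class on $Q\times Q$ with the graph of Frobenius. This class is determined by its support and by its image in ordinary cohomology (§3).
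2. The Frobenius of a Breuil–Kisin–Fargues module acts on $Q$ over the generic fibre. The limit of its graph has the same support condition and the same image. This proves $S=T$ for a family of schemes in characteristic $p$ (§4).
3. Specialization of correspondences is unchanged by tilting (§§5–6).

For example, take $GL_2$, $Q=\mathbb P^1$ and a diagonal Frobenius. The graph $y_1z_0=t\,y_0z_1$ degenerates to $y_1z_0=0$. Putting $z=y^p$ gives $y_1y_0^p=0$, the classical degeneration of $p+1$ points into multiplicities $1$ and $p$.

Using Breuil–Kisin–Fargues modules to move the leg away from $p$ is Wu's idea, adapting Lafforgue's. The use of Lefschetz local terms in Lemma 2 follows [XZ]. The torsor of Lemma 5 is known in greater generality [Wu, PR, IKY]; we construct it directly.

## 2. The two operators

This section recalls the definitions and the standard facts on which they rest.

### Conventions

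Let $k=\overline{\mathbb F}_p$, $W=W(k)$ and $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. Let $C$ be a completed algebraic closure of $W[1/p]$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_C$. "Proper" and "projective" include perfections of such maps. Constructible $\Lambda$-complexes are obtained as usual from compatible systems modulo $\ell^n$.

A *trace* for a proper map $q:J\to Y$ is a morphism $\tau:Rq_*\Lambda\to\Lambda$. By proper base change, traces pull back along any $Y'\to Y$. If $q$ is finite étale, a trace is a weighted sum over the fibres. Given a second proper map $r:J\to Y$, a trace is the same as a cohomological correspondence $r^*\Lambda\to q^!\Lambda$. It acts on $H_c^*$ by $\tau\circ r^*$.

### Satake sheaves

Let $G$ be reductive over $\mathbb Z_p$. For a perfect ring $B$ put $K(B)=G(W(B))$ and $LG(B)=G(W(B)[1/p])$. Let $\mathrm{Gr}=LG/K$, with base point $o$ and Frobenius $\sigma$. It is ind-projective [BS].

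A complex $\mathcal A$ on $K\backslash LG/K$ gives an $LG$-invariant complex $\mathcal A(x,y)$ on $\mathrm{Gr}^2$, by pullback along the relative position $x^{-1}y$. Write $\int_y$ for direct image along the variable $y$; it will always be proper on supports. Then
$$(\mathcal A*\mathcal A')(x,z)=\int_y\mathcal A(x,y)\otimes\mathcal A'(y,z).$$
We use Zhu's geometric Satake equivalence in the following form ([Zhu, §2], [XZ, §§3.4–3.5]).

* **(S1)** The perverse sheaves on $K\backslash LG/K$ form a tensor category equivalent to $\mathrm{Rep}\,\hat G$. The fibre functor is total cohomology, graded by the cocharacter $2\rho$.
* **(S2)** The two actions of $H^*(BK)$ on $H^*(K\backslash LG/K,\mathcal A)$ agree, and the fibre functor is the quotient by the augmentation ideal. Restriction identifies it with the cohomology of either $\mathcal A(o,\cdot)$ or $\mathcal A(\cdot,o)$. Its tensor structure is the cup product $a\otimes a'\mapsto a(x,y)\cup a'(y,z)$. This is Zhu's construction [Zhu, §2.3].
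* **(S3)** A representation $V$ of ${}^LG$ gives a sheaf $\mathcal V$ with an isomorphism $\sigma^*\mathcal V\cong\mathcal V$. Let $Q\subset\mathrm{Gr}$ be its support. By additivity we may assume that the sign $\varepsilon=(-1)^{\dim}$ is the same for all $K$-orbits in $Q$. The Frobenius trace function of $\mathcal V$ on $Q(\mathbb F_p)$ is then $\varepsilon h_V$, where $h_V$ corresponds to $V$ under the classical Satake isomorphism.

Let $\mathcal V^\vee$ correspond to $V^*$, with evaluation $\mathrm{ev}:\mathcal V*\mathcal V^\vee\to\mathbf 1$. We use the usual sign convention: an interchange of two Satake sheaves induces the unsigned flip on cohomology. Thus the Koszul rule is corrected by the parity sign.

### The Shimura variety and $T_V$

Let $\mathscr S/W$ be Kisin's smooth quasi-projective model of a Hodge type Shimura variety, with neat level equal to $G(\mathbb Z_p)$ at $p$. Let $A$ be its abelian scheme and $X$ the perfection of $\mathscr S_k$. We recall the following from [Kis] and [XZ, §7].

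The group $G\subset GL(L)$ is the stabilizer of finitely many tensors $s_i$ on a $\mathbb Z_p$-lattice $L$. The Tate module $T_pA$ carries corresponding tensors, and its tensor-preserving frames form a $G(\mathbb Z_p)$-torsor $\mathscr T$ over $\mathscr S[1/p]$. The covariant Dieudonné module $\mathbb D$ on $X$ also carries tensors. At a $W$-point of $\mathscr S$, the two sets of tensors match under the crystalline comparison isomorphism.

The frames of $\mathbb D$ form a $G$-torsor over $W(\mathcal O_X)$. In an étale local frame, Frobenius is $F=b\sigma$ with $b\in K\mu(p)K$. Here $\mu$ is a fixed minuscule cocharacter, and we normalize $F$ so that $\mu$ has weights $0,-1$ on $L$.

Let $\mathcal I$ be the scheme of triples $(x,y,f)$, where $x,y\in\mathscr S$ and $f:A_y\to A_x$ is a $p$-quasi-isogeny respecting level structures and, up to a scalar, polarizations. We require $p^mf^{\pm1}$ to be isogenies, for a fixed large $m$. The projections $q(x,y,f)=x$ and $r(x,y,f)=y$ are proper, because this holds for the Siegel space [FC, Ch. VII] and $\mathscr S$ is finite over it.

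The Hecke correspondence is
$$H=\mathscr T\times^{G(\mathbb Z_p)}Q(\mathbb F_p).$$
It is finite étale over $\mathscr S[1/p]$ and closed in $\mathcal I[1/p]$. The point of $Q(\mathbb F_p)$ records the lattice $f(T_pA_y)$. The operator $T_V$ is given by the trace for $q|_H$ with weights $h_V$. It acts on $H^i_c(X,\Lambda)$ through the specialization map
$$H^i_c(X,\Lambda)\longrightarrow H^i_c(\mathscr S_C,\Lambda),\tag{1}$$
which is an isomorphism [LS].

### The operator $S_V$

Let $Z\subset\mathcal I_k^{\rm perf}$ be the closed locus where $f$ respects the tensors and the lattice $f(\mathbb D_y)$ lies in $Q$. Xiao and Zhu's definition starts from the fact that $Z$ is the pullback of the Hecke correspondence of local shtukas. That is, in a local frame, $(x,y,f)\mapsto f(\mathbb D_y)$ identifies
$$Z=\{y\in Q\times X:\ (y,Fy)\text{ has relative position }\mu\}.\tag{2}$$

Let $\mathcal U$ be the constant sheaf on the closed orbit $\mathrm{Gr}_\mu$. Up to a shift and twist, which we drop, it is the Satake sheaf of an irreducible representation $U$. Put $\mathcal W=\mathcal V^\vee*\mathcal U$. For dual bases $v_j,v_j^*$, let
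$$\alpha:\mathcal U\to\mathcal W*\mathcal V\qquad\text{correspond to}\qquad u\mapsto\sum_jv_j^*\otimes u\otimes v_j .$$

The operator $S_V$ is the composite of the creation, partial Frobenius and annihilation correspondences, pulled back to $X$ ([XZ, §§6, 7.3.11], recalled in [Wu, §5]). The truncations in [XZ] serve only to make the stacks algebraic. Written as maps out of proper direct images, the three correspondences are the three arrows
$$\int_y\mathcal U(y,Fy)\xrightarrow{\ \alpha\ }\int_y\mathcal W(y,Fo)\otimes\mathcal V(Fo,Fy)\xrightarrow{\ \sim\ }\int_y\mathcal V(o,y)\otimes\mathcal W(y,Fo)\xrightarrow{\mathrm{ev}*1}\mathcal U(o,Fo).\tag{3}$$
Here $y$ runs over $Q$, and the first arrow is adjoint to $\alpha$. The second uses $\sigma^*\mathcal V\cong\mathcal V$ and the interchange, which is $\varepsilon$ times the Koszul one. By (2), the composite (3) is a trace for $q:Z\to X$.

**Theorem.** *The set $H\cup Z$ is closed in $\mathcal I$; let $I$ be the corresponding reduced subscheme. The trace $T_V$ extends uniquely to a trace for $I_{\mathcal O_C}\to\mathscr S_{\mathcal O_C}$, and the special fibre of this extension is $S_V$. In particular, for every $i$,*
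$$S_V=T_V\quad\text{on }H^i_c(\mathscr S_k,\overline{\mathbb Q}_\ell).$$

## 3. A class on $Q\times Q$

Let $B$ be a perfect $k$-algebra and $\mathcal P$ a $G$-torsor over $W(B)$. Put
$$Q_B=\mathcal P\times^KQ,\qquad Q_B^2=Q_B\times_B(\sigma^*\mathcal P\times^KQ),$$
with coordinates $y$ and $(y,z)$. Let $\pi:Q_B^2\to\operatorname{Spec}B$ be the projection. We write formulas in étale local frames. All constructions are equivariant, so they are globally defined. Put
$$\mathcal F=\mathcal V(o,\cdot),\qquad\mathcal F'=\mathcal V^\vee(\cdot,o),\qquad\mathcal K=\mathcal F'(y)\otimes\mathcal F(z).$$
Both $\mathcal F$ and $\mathcal F'$ are supported on $Q$.

Let $\Gamma\subset Q_B^2$ be closed and constructible, and let $\delta:\Lambda_\Gamma\to\mathcal K$ be a morphism. We attach two objects to $\delta$. Both commute with base change in $B$.

* The *class* $[\delta]$ is the image of $1$ in $R^0\pi_*\mathcal K$. This sheaf is constant because $K$ is connected. So, by (S2), $[\delta]$ is a continuous function $\operatorname{Spec}B\to V^*\otimes V$.
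* Put $Z(\Gamma)=\{y\in Q_B:(y,\sigma y)\in\Gamma\}$. Restricting $\delta$ to $z=\sigma y$ gives a trace for $Z(\Gamma)\to\operatorname{Spec}B$, with the same interchange as in (3):
$$\mathrm{Tr}(\delta):\int_y\Lambda_{Z(\Gamma)}\longrightarrow\int_y\mathcal F'(y)\otimes\mathcal F(\sigma y)\cong\int_y\mathcal F(y)\otimes\mathcal F'(y)\xrightarrow{\mathrm{ev}}\Lambda .$$

Now let $b:\sigma^*\mathcal P[1/p]\cong\mathcal P[1/p]$ have type $\mu$, meaning that locally $b\in K\mu(p)K$. Put
$$\Gamma_b=\{(y,z):(y,bz)\text{ has relative position }\mu\}.$$
By adjunction, $\alpha$ is an invariant map
$$\mathcal U(y,y')\to\mathcal V^\vee(y,x)\otimes\mathcal U(x,x')\otimes\mathcal V(x',y').$$
Setting $x=o$, $x'=bo$ and $y'=bz$ gives a morphism
$$\delta_b:\Lambda_{\Gamma_b}\to\mathcal K .$$
We make the same definitions when $b$ has type $0$, replacing $\mathcal U$ by $\mathbf 1$. Then $b\in K$, and $\Gamma_b$ is the graph $\{y=bz\}$.

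The last arrow of (3) is
$$\int_x\int_y\mathcal V(o,y)\otimes\mathcal V^\vee(y,x)\otimes\mathcal U(x,Fo)\longrightarrow\int_x\mathbf 1(o,x)\otimes\mathcal U(x,Fo).$$
Since $\mathbf 1(o,x)$ is supported at $x=o$, this map factors through restriction to $x=o$. After that restriction, (3) is the definition of $\mathrm{Tr}(\delta_b)$. Thus, for the crystalline torsor on any perfect $\operatorname{Spec}B\to X$,
$$Z_B=Z(\Gamma_b),\qquad S_V|_B=\mathrm{Tr}(\delta_b).\tag{4}$$

Put $\mathbf e=\sum_j v_j^*\otimes v_j$.

**Lemma 1.** *Let $b$ have type $\mu$ or $0$. Then $[\delta_b]=\mathbf e$. If $B$ is the perfection of a smooth $k$-algebra, then $\delta_b$ is the only morphism $\Lambda_{\Gamma_b}\to\mathcal K$ of class $\mathbf e$.*

*Proof.* The statement does not involve the map $y\mapsto\sigma y$, so we may frame $\mathcal P$ and $\sigma^*\mathcal P$ independently. Étale locally, $b$ is then the constant $\mu(p)$ or $1$.

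First let $B=k$. The stabilizer $K_b=K\cap bKb^{-1}$ of $(o,bo)$ is connected. The quadruples $(y,x,x',y')$ with $(x,x')$ in the position of $(o,bo)$, taken modulo $LG$, form the stack $K_b\backslash\mathrm{Gr}^2$. So adjunction gives
$$\operatorname{Hom}(\mathcal U,\mathcal V^\vee*\mathcal U*\mathcal V[i])=H^i_{\Gamma_b}(K_b\backslash Q^2,\mathcal K).$$
By (S1), the left side vanishes for $i<0$. For a connected group, the lowest nonzero equivariant cohomology group equals the lowest nonzero ordinary one. Hence
$$H^{<0}_{\Gamma_b}(Q^2,\mathcal K)=0,\qquad H^0_{\Gamma_b}(Q^2,\mathcal K)=\operatorname{Hom}_{\hat G}(U,V^*\otimes U\otimes V),\tag{5}$$
and $\delta_b$ corresponds to $\alpha$.

Let $u_0\in U=H^*(\mathcal U)$ be the unit class, and let $u_0^*:U\to\Lambda$ be restriction to a point. The restriction of a product $a(y,x)\cup u(x,x')\cup v(x',y')$ to $(x,x')=(o,bo)$ is $u_0^*(u)\,a\otimes v$. By (S2), the class of an element $\beta$ of (5) is therefore
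$$(1\otimes u_0^*\otimes1)\,\beta(u_0).$$
For $\beta=\alpha$ this is $\mathbf e$.

Suppose that the class of $\beta$ vanishes. Viewed as a $\hat G$-map $U\otimes U^*\to V^*\otimes V$, $\beta$ kills $u_0\otimes u_0^*$. By (S1), $u_0$ is a lowest weight vector and $u_0^*$ is a highest weight vector. Their product generates $U\otimes U^*$, as in [PRV]: the raising operators produce $U\otimes u_0^*$, whose translates span. So $\beta=0$.

For general $B$, the equality $[\delta_b]=\mathbf e$ follows by base change. Let $B$ be the perfection of a smooth algebra. By smooth base change, $R\pi_*R\mathcal Hom(\Lambda_{\Gamma_b},\mathcal K)$ is locally constant with fibre $R\Gamma_{\Gamma_b}(Q^2,\mathcal K)$. It lies in degrees $\ge0$, so a morphism $\Lambda_{\Gamma_b}\to\mathcal K$ is a section of its $\mathcal H^0$. We have just shown that this sheaf injects into $R^0\pi_*\mathcal K$. ∎

If $b$ has type $0$, Lang's theorem shows that the frames in which $b=1$ form a pro-étale $G(\mathbb Z_p)$-torsor $\mathscr T_b$. Then $Z(\Gamma_b)=\mathscr T_b\times^{G(\mathbb Z_p)}Q(\mathbb F_p)$ is finite étale over $B$.

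**Lemma 2.** *If $b$ has type $0$, the weights of $\mathrm{Tr}(\delta_b)$ are $h_V$.*

*Proof.* By base change we may assume $b=1$ and $B=k$. Then $\Gamma_1$ is the diagonal $\Delta$, and $\alpha$ is coevaluation.

The pairing $\mathrm{ev}$ maps $\mathcal F'$ to the Verdier dual $\mathrm D\mathcal F$. It carries $\delta_1$ to an element of $H^0_\Delta(Q^2,\mathrm D\mathcal F\boxtimes\mathcal F)=\operatorname{End}(\mathcal F)$, namely
$$\mathcal F(z)=\int_y\mathcal F(y)\otimes\Lambda_\Delta\xrightarrow{\delta_1}\int_y\mathcal F(y)\otimes\mathcal F'(y)\otimes\mathcal F(z)\xrightarrow{\mathrm{ev}}\mathcal F(z).$$
As in the derivation of (4), this is the value at $(o,z)$ of $\mathcal V\to\mathcal V*\mathcal V^\vee*\mathcal V\to\mathcal V$. That composite is the identity.

Thus $\varepsilon\,\mathrm{Tr}(\delta_1)$ is, by definition, the Lefschetz–Verdier pairing of the identity of $\mathcal F$ with its Frobenius correspondence. The local terms of Frobenius are its traces on the stalks [Var, Thm. 2.1.3]. By (S3) these are $\varepsilon h_V$. ∎

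## 4. Degenerating the graph

From now on, $B$ is the perfection of a smooth $k$-algebra $B_0$. Put
$$R=W(B)\,\hat\otimes_W\,\mathcal O_C,\qquad R^\flat=B\,\hat\otimes_k\,\mathcal O_{C^\flat},\qquad t=(p^\flat)^p,\qquad\xi=p-[t].$$
The ring $R$ is perfectoid with tilt $R^\flat$. A subscript $\eta$ denotes restriction to $R[1/p]$ or $R^\flat[1/t]$. A subscript $s$ denotes restriction to the common quotient $B$ of $R$ and $R^\flat$. The element $\xi$ is a unit in $W(R^\flat[1/t])$ and maps to $p$ in $W(B)$.

**Proposition 3.** *Let $\mathcal P$ be a $G$-torsor over $W(R^\flat)$, and let $b:\sigma^*\mathcal P[1/\xi]\cong\mathcal P[1/\xi]$. Assume that $\xi b$ and $b^{-1}$ are integral in the representation $L$, and that $b_s$ has type $\mu$. Then there are a closed subscheme $J'\subset Q_{R^\flat}$ and a trace $\tau'$ for $J'\to\operatorname{Spec}R^\flat$ such that:*

* *$J'_\eta=\mathscr T_{b_\eta}\times^{G(\mathbb Z_p)}Q(\mathbb F_p)$, and $\tau'_\eta$ has weights $h_V$;*
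* *$J'_s=Z(\Gamma_{b_s})$, and $\tau'_s=\mathrm{Tr}(\delta_{b_s})$.*

*Proof.* Note that $b_\eta$ has type $0$.

*Step 1: the constructible set $\Gamma=\Gamma_{b_\eta}\cup\Gamma_{b_s}$ is closed in $Q^2_{R^\flat}$.* It suffices to check specializations from the generic to the special fibre. Let $D$ be a valuation ring over $R^\flat$ with algebraically closed fraction field $\kappa$, in which $t$ is a nonzero nonunit. Let $y,z\in Q(D)$ satisfy $y=bz$ over $\kappa$.

Since $D$ is strictly henselian, we can frame $\mathcal P$ over $W(D)$ and lift $y,z$ to $g,h\in LG(D)$. Put $c=g^{-1}bh$. Then $c\in G(W(\kappa))$. So the matrix entries of $\xi c$ and $c^{-1}$ lie in
$$W(D)[1/p]\cap W(\kappa)=W(D).$$
Over the residue field of $D$, the matrices $p\bar c$ and $\bar c^{-1}$ are therefore integral. Hence the type $\mu'$ of $\bar c$ has weights in $\{0,-1\}$ on $L$. Since $\operatorname{Lie}G\subset\operatorname{End}L$, the cocharacter $\mu'$ is minuscule (possibly central).

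The points $y$ and $z$ lie in the same component of $\mathrm{Gr}$, because $K$ is connected. So $\mu'$ and $\mu$ have the same image in $\pi_1(G)$. Each class in $\pi_1(G)$ contains exactly one dominant minuscule cocharacter. Thus $\mu'=\mu$, that is, $(\bar y,\bar z)\in\Gamma_{b_s}$.

*Step 2: extension.* Let $j$ be the inclusion of the generic fibre of $Q^2_{R^\flat}$. We claim that $\mathcal K=Rj_*j^*\mathcal K$. This can be checked modulo $\ell^n$ and on stalks, so we may ignore the twist by $\mathcal P$.

By the Fujiwara–Gabber theorem [BM, Cor. 1.18(2)], the cohomology of the locus $t\neq0$ in a $t$-henselian affine scheme is unchanged by $t$-adic completion. So we may replace $R^\flat$ by $B\otimes_k\mathcal O_{C^\flat}$. The scheme and the complex are then base changed from $k$ to $\mathcal O_{C^\flat}$. The claim follows because constructible complexes over a field are universally locally acyclic [Del, Cor. 2.16] and $C^\flat$ is algebraically closed.

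By adjunction, $\delta_{b_\eta}$ extends uniquely to a morphism $\delta:\Lambda_\Gamma\to\mathcal K$.

*Step 3: the limit.* By Lemma 1, the continuous function $[\delta]$ equals $\mathbf e$ on the generic fibre, which is dense. Hence $[\delta_s]=\mathbf e$. The uniqueness in Lemma 1 gives $\delta_s=\delta_{b_s}$.

Take $J'=Z(\Gamma)$ and $\tau'=\mathrm{Tr}(\delta)$. The generic weights are given by Lemma 2. ∎

## 5. Tilting a trace

Below, $\kappa$ denotes a complete algebraically closed extension of $C$, with a valuation of rank one. The rings $\mathcal O_\kappa$ and $\mathcal O_{\kappa^\flat}$ have the same residue field.

**Lemma 4.** *Let $\tau$ and $\tau'$ be traces for proper, (perfectly) finitely presented maps $q:J\to\operatorname{Spec}R$ and $q':J'\to\operatorname{Spec}R^\flat$. Suppose that:*

1. *$J_\eta$ and $J'_\eta$ are finite étale and are identified by tilting, and the weights of $\tau_\eta$ and $\tau'_\eta$ agree;*
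2. *the perfections of $J_s$ and $J'_s$ are identified over $B$;*
3. *over every $\mathcal O_C$-algebra map $R\to\mathcal O_\kappa$, corresponding points of $J(\kappa)=J(\mathcal O_\kappa)$ and $J'(\kappa^\flat)=J'(\mathcal O_{\kappa^\flat})$ have the same reduction.*

*Then $\tau_s=\tau'_s$.*

*Proof.* Multiply both traces by a power of $\ell$ to make them integral. It suffices to prove equality modulo each $\ell^n$, since the resulting Hom groups on $\operatorname{Spec}B$ are finite. So in this proof $\Lambda$ is a finite ring.

On the étale site of a perfectoid space over $C$, consider the sheaves of rings
$$\bar{\mathcal O}:=\mathcal O^+/\mathfrak m\mathcal O^+\longleftarrow\mathcal O^+\longrightarrow\mathcal O .$$
Their stalks are strictly henselian. A point of a scheme $Y$ with values in one of these sheaves therefore defines a morphism of topoi to $Y_{\text{ét}}$: an étale $Y$-scheme pulls back to the sheaf of lifts of the point [Hak]. An $\mathcal O^+$-point $\nu$ induces an $\bar{\mathcal O}$-point $\nu_s$, an $\mathcal O$-point $\nu_\eta$, and natural maps
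$$\nu_s^*\xleftarrow{\ \sim\ }\nu^*\longrightarrow\nu_\eta^*.\tag{6}$$
The left map is an isomorphism by Hensel's lemma.

Let $\mathcal X=\operatorname{Spa}(R[1/p],R)$, and let $\lambda$ be its tautological $\mathcal O^+$-point of $\operatorname{Spec}R$. Let $e:\mathcal Y\to\mathcal X$ be the finite étale cover defined by $J_\eta$. Let $w:e_*\Lambda\to\Lambda$ be summation with the given weights.

The tautological $\mathcal O$-point of $J$ on $\mathcal Y$ extends uniquely to an $\mathcal O^+$-point $\nu$ over $\lambda$. This is the valuative criterion of properness, since a stalk of $\mathcal O^+$ is the preimage of a valuation ring in the residue field of the stalk of $\mathcal O$.

The points $\nu_s,\nu,\nu_\eta$ give base change maps $\beta_s,\beta,\beta_\eta$ from the three terms of
$$\lambda_s^*Rq_*\Lambda\xleftarrow{\ \sim\ }\lambda^*Rq_*\Lambda\longrightarrow\lambda_\eta^*Rq_*\Lambda$$
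to $e_*\Lambda$. They commute with the two arrows, by naturality of (6) applied to the counit $q^*Rq_*\Lambda\to\Lambda$. So do the three pullbacks of $\tau$. By the definition of weights, $\lambda_\eta^*\tau=w\circ\beta_\eta$. Therefore
$$\lambda_s^*\tau_s=w\circ\beta_s.\tag{7}$$
Here we regard $\lambda_s$ and $\nu_s$ as points of $\operatorname{Spec}B$ and $J_s^{\rm perf}$. By proper base change, $\beta_s$ depends only on these two points.

The same argument gives (7) for $\tau'$. Tilting identifies the étale sites and the sheaves $\bar{\mathcal O}$ [Sch, Thms. 6.3, 7.12], and hence identifies $\lambda_s$ and $w$ on the two sides. It also identifies $\nu_s$. Indeed, each stalk of $\bar{\mathcal O}$ embeds in the residue field of some $\mathcal O_\kappa$, the two points agree there by hypothesis 3, and $J_s$ is separated. So $\lambda_s^*\tau_s=\lambda_s^*\tau'_s$.

By adjunction, it remains to show that $R\lambda_{s*}\Lambda=\Lambda$. The space $\mathcal X^\flat$ is the completed perfection of the generic fibre of $\operatorname{Spf}(B_0\hat\otimes_k\mathcal O_{C^\flat})$, and has the same étale topos [Sch, Cor. 7.19]. By Huber's comparison theorem [Hub, Thm. 3.5.13], $R\lambda_{s*}\Lambda$ is then the complex of nearby cycles of $\operatorname{Spec}(B_0\otimes_k\mathcal O_{C^\flat})$. This scheme is smooth over $\mathcal O_{C^\flat}$, so the complex is $\Lambda$. ∎

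## 6. Proof of the theorem

### One perfectoid chart

By Jouanolou's trick [Jou, Lemme 1.5], there is a torsor $\operatorname{Spec}R_0\to\mathscr S$ under a vector bundle, with affine total space. Take $B_0=R_0/p$. The map $\operatorname{Spec}B\to X$ is a bundle of perfect affine spaces, so the direct image of $\Lambda$ is $\Lambda$. Hence
$$\text{a trace over }X\text{ is determined by its pullback to }B.\tag{8}$$

Choose a lift of Frobenius to the $p$-adic completion $\hat R_0$. The completed colimit along it is $W(B)$. This gives maps $\operatorname{Spec}R\to\operatorname{Spec}W(B)\to\mathscr S$. The Frobenius lift is finite and faithfully flat, so every $\mathcal O_\kappa$-point of $\mathscr S$ lifts to $R$.

We use three standard facts from [SW, Lecture 14 and Thm. 17.5.2].

* **(D1)** A $p$-divisible group $\mathcal H$ over an integral perfectoid $\mathcal O_C$-algebra $R'$ has a covariant module $M$, finite projective over $W(R'^\flat)$. It has a Frobenius $b:\sigma^*M[1/\xi]\cong M[1/\xi]$, with $\xi b$ and $b^{-1}$ integral. Its formation commutes with base change. For perfect $R'$ it is the Dieudonné module.
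* **(D2)** Over $\mathcal O_\kappa$, the map $T_p\mathcal H=\operatorname{Hom}(\mathbb Q_p/\mathbb Z_p,\mathcal H)\to M$ identifies $T_p\mathcal H$ with the Frobenius invariants of $M\otimes W(\kappa^\flat)$. If $\kappa=C$ and $\mathcal H$ is defined over $W$, then $M\otimes A_{\rm cris}=\mathbb D(\mathcal H_k)\otimes_WA_{\rm cris}$, compatibly with reduction to $W$, and the same map induces the crystalline comparison isomorphism.
* **(D3)** Let $M'$ be a finite free Breuil–Kisin–Fargues module over $W(\mathcal O_{C^\flat})$, and let $T'$ be the Frobenius invariants of $M'\otimes W(C^\flat)$. Then $T'\otimes B_{\rm dR}=M'\otimes B_{\rm dR}$, and an element of $T'$ that lies in $M'\otimes B_{\rm dR}^+$ lies in $M'$. This is the full faithfulness in Fargues' theorem; see also [BMS, Rem. 4.29].

Let $M$ be the module of $A[p^\infty]$ over $R$. Then $M_s=\mathbb D|_B$. The local system of Frobenius invariants of $M_\eta=M\otimes W(R^\flat[1/t])$ is the tilt of $T_pA$. To see this, form the map of (D2) over the perfectoid pro-finite étale cover trivializing $T_pA$, and check that it is an isomorphism at geometric points. In particular, the étale tensors are tensors on $M_\eta$.

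**Lemma 5.** *The étale tensors are tensors on $M$, and they reduce to the crystalline tensors on $M_s$. The frames of $M$ preserving them form a $G$-torsor $\mathcal P$ over $W(R^\flat)$.*

*Proof.* Since $G$ is reductive, $GL(L)/G$ is affine [Alp, Cor. 9.7.7]. So there are a finite free representation $N$ of $GL(L)$ and a $G$-fixed vector $a\in N$ whose orbit map $GL(L)/G\to N$ is a closed immersion. Enlarging $N$, we may assume that the $s_i$ are among the components of $a$. Write $N(M)$ for the module associated with $M$ by this representation. The torsor $\mathscr T$ gives a section of $N(T_pA)$, hence an element $a_M\in N(M_\eta)$. We claim that $a_M\in N(M)$.

Each $x:B\to k$ induces a map $R^\flat\to\mathcal O_{C^\flat}$. An element of $R^\flat[1/t]$ that is integral at all such points lies in $R^\flat$. Indeed, expand it in a $k$-basis of $B$, divide by its largest coefficient, and choose $x$ at which the reduction is nonzero. Applying this to Witt coordinates, we see that it suffices to prove the claim at each $x$.

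At $x$, the abelian scheme is defined over $W$ and $a_M$ is Galois invariant. By (D2),
$$a_M\in(N(T_pA)\otimes B_{\rm dR})^{\rm Gal}=N(\mathbb D_x)[1/p]\subset N(M_x)\otimes B^+_{\rm dR}.$$
So $a_M\in N(M_x)$ by (D3), proving the claim.

By (D2), the reductions of the tensors are the crystalline tensors at every $x$, and hence over $B$. Finally, $a_M$ lies in the closed subscheme $\operatorname{Isom}(L,M)/G$ of $N(M)$, because it does so after the injective extension $W(R^\flat)\to W(R^\flat[1/t])$. Its preimage in $\operatorname{Isom}(L,M)$ is the required torsor. ∎

Frobenius preserves the tensors, so $(\mathcal P,b)$ satisfies the hypotheses of Proposition 3. Let $(J',\tau')$ be the result. Then $J'_\eta$ is the tilt of $H\times_{\mathscr S}\operatorname{Spec}R$, and $\tau'_\eta$ has weights $h_V$. By (4),
$$J'_s=Z_B,\qquad\tau'_s=S_V|_B.\tag{9}$$
(If the crystalline torsor is normalized by a Frobenius twist, apply the same twist to $M$ and $\xi$. Nothing else changes.)

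### Reduction of isogenies

**Lemma 6.** *Let $(x,y,f)\in\mathcal I(\mathcal O_\kappa)$ have generic fibre in $H$, and lift $x$ to $R$. Then the reduction of $(x,y,f)$ lies in $Z$. It equals the reduction of the corresponding point of $J'(\kappa^\flat)$.*

*Proof.* Lift $y$ to $R$ as well. The quasi-isogeny $f$ induces an isomorphism $M_y[1/p]\cong M_x[1/p]$. Over $W(\kappa^\flat)[1/p]$ this is the map induced by $f$ on rational Tate modules, so it preserves the tensors. By Lemma 5, the lattice $f(M_y)$ is therefore an $\mathcal O_{\kappa^\flat}$-point of $\mathcal P_x\times^K\mathrm{Gr}$.

Its generic fibre is given by $f(T_pA_y)$. This is the point of $J'(\kappa^\flat)$ corresponding to $(x,y,f)$. Since $J'$ is closed, $f(M_y)\in J'(\mathcal O_{\kappa^\flat})$.

Its special fibre is $\bar f(\mathbb D_{\bar y})$, which thus lies in $Q$. Moreover, $\bar f$ preserves the crystalline tensors by Lemma 5. The conditions away from $p$ are locally constant, so they also hold for $\bar f$. Hence $(\bar x,\bar y,\bar f)\in Z$. Under (2) it is the point $\bar f(\mathbb D_{\bar y})$, as claimed. ∎

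### Conclusion

Every special point of the closure of $H$ is the reduction of a point as in Lemma 6. So $I=H\cup Z$ is closed in $\mathcal I$.

Let $j:\mathscr S_C\to\mathscr S_{\mathcal O_C}$ be the inclusion. Smooth base change gives $Rj_*\Lambda=\Lambda$. By adjunction, $T_V$ extends uniquely to a trace $\tau$ for $I_{\mathcal O_C}\to\mathscr S_{\mathcal O_C}$.

Apply Lemma 4 to $J=I\times_{\mathscr S}\operatorname{Spec}R$, with the pullback of $\tau$, and to $(J',\tau')$. Hypotheses 1 and 2 were checked above, and hypothesis 3 is Lemma 6. By (9) we obtain $\tau_s|_B=S_V|_B$. By (8), $\tau_s=S_V$.

Finally, $q$ and $r$ are proper. So $\tau\circ r^*$ is an endomorphism of the compactly supported direct image of $\Lambda$ along $\mathscr S_{\mathcal O_C}\to\operatorname{Spec}\mathcal O_C$. It acts by $S_V$ on the special stalk and by $T_V$ on the generic stalk, and it commutes with the specialization map (1). Hence $S_V=T_V$ on $H^i_c(\mathscr S_k,\overline{\mathbb Q}_\ell)$. ∎
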